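\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bfB{\mathbf{B}}
\def\bfC{\mathbf{C}}
\def\bfa{\mathbf{a}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\calY{\mathcal{Y}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\title{Cycles of linear mappings in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a cycle $U_0\to U_1\to\cdots\to U_{n-1}\to U_0$ of linear mappings.
De Seguins Pazzis classified the locally finite cycles of countable dimension by their Kaplansky invariants.
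We extend his theorem to cycles that need neither be locally finite nor have countable dimension.
Under three conditions, all automatic in countable dimension and none of which can be omitted, two cycles are equivalent
exactly when they have the same Kaplansky invariants and are isomorphic modulo their locally finite parts.

As an application, we obtain a complete system of cardinal invariants for all the cycles that have an adapted basis.
Among the locally nilpotent cycles of any dimension, we characterize those with an adapted basis, we show that they form a maximal
additive class for the classification by Kaplansky invariants, and we determine which invariants occur.
The last answer involves stationary sets of ordinals.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A field $\F$ and an integer $n\geq 1$ are fixed once and for all. We work in ZFC, the set $\N$ contains $0$,
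and finite sets count as countable.

By an \textbf{$n$-cycle} we mean a linear representation $u=(U_k,u_k)_{k\in\Z/n}$ of the oriented cycle with $n$ vertices,
so that $u_k:U_k\to U_{k+1}$ is a linear mapping between $\F$-vector spaces. Isomorphic representations are called \textbf{equivalent}.
Going once around the cycle produces an endomorphism of $U_0$, and $u$ is \textbf{locally finite} or \textbf{locally nilpotent}
if this endomorphism is. An \textbf{adapted basis} of $u$ consists of bases $\bfB_k$ of the spaces $U_k$ such that
$u_k(\bfB_k)\subset\bfB_{k+1}\cup\{0\}$ for all $k$.

Our starting point is the following extension of the theorems of Ulm and Zippin (for which see \cite{Kaplansky}).

\begin{theo}[de Seguins Pazzis \cite{dSP}]\label{sourceTheo}
Locally finite $n$-cycles of countable dimension are determined up to equivalence by their Kaplansky invariants.
The locally nilpotent ones among them have an adapted basis.
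\end{theo}

The possible invariants are also described in \cite{dSP}. Our purpose is to find what becomes of these results
when countability and local finiteness are both given up. Theorem \ref{sourceTheo} is not used in the proofs.

\subsection{Reformulation in terms of graded modules}

Grade $R:=\F[t]$ over $\Z/n$ by giving $t$ the degree $1$, so that $R_0=\F[t^n]$.
An $n$-cycle is the same thing as a graded $R$-module $M=\bigoplus_k M_k$, with $M_k=U_k$ and $t$ acting through the $u_k$'s.
From now on, \emph{modules, submodules and subspaces are graded, morphisms preserve degrees, and vectors and bases are homogeneous}.
If $x$ has degree $k$, the coset $x+A$ means $x+A_k$. Subspaces, bases and dimensions are taken over $\F$ unless we say otherwise.

The \textbf{primes} are $t$ and the polynomials $q(t^n)$, where $q\neq t$ is monic and irreducible.
They generate the maximal graded ideals of $R$. A module that is killed by a prime $p$ is a direct sum of shifted copies of $R/pR$.
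Its submodules are direct summands, and it is determined by the dimensions of its components over the field $R_0/(pR\cap R_0)$.

We write $T(M)=\bigoplus_p T_p(M)$ for the torsion submodule of $M$ and its primary decomposition.
Every torsion vector is killed by a non-zero element of $R_0$.
The cycle is locally finite if $M=T(M)$, and locally nilpotent if $M=T_t(M)$.
For a submodule $S$ of $M$, we define $\overline S$ by $\overline S/S=T(M/S)$.
The \textbf{rank} of $M$ is the dimension of $\F(t)\otimes_R M$ over $\F(t)$.

\begin{Def}
A morphism $\varphi:M\to N$ is an \textbf{isomorphism modulo torsion} when there is a morphism $\psi:N\to M$ such that
$1-\psi\varphi$ and $1-\varphi\psi$ have torsion images.
\end{Def}

This is the graded form of an isomorphism in the category Walk of \cite{Warfield77}.
Such a morphism exists whenever $M\oplus P\simeq N\oplus Q$ with $P$ and $Q$ torsion.
Between two torsion modules, the zero morphism qualifies.

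\subsection{The invariants}

Let $p$ be a prime, which we leave out of the notation where possible. Put $M^0:=M$, $M^{\alpha+1}:=pM^\alpha$, take intersections at limit ordinals,
and let $M^\infty$ be the intersection of the whole chain. Thus $pM^\infty=M^\infty$.
Put $M^{\alpha+}:=M^{\alpha+1}$ for an ordinal $\alpha$, and $M^{\infty+}:=0$.
The \textbf{height} $h(x)$ of a vector $x\neq0$ is the $\alpha$ (an ordinal or $\infty$) such that $x\in M^\alpha\smallsetminus M^{\alpha+}$.
We regard $\infty$ as greater than all ordinals, and \emph{we give the zero vector a height greater than $\infty$}.
Morphisms do not decrease heights. The module
$$K_\alpha(M):=\{x\in M^\alpha : px\in pM^{\alpha+}\}/M^{\alpha+}\simeq (M^\alpha\cap\Ker p)/(M^{\alpha+}\cap\Ker p)$$
is killed by $p$. The dimension over $R_0/(pR\cap R_0)$ of its component of degree $k$ is the
\textbf{Kaplansky invariant} $\kappa_{p,k,\alpha}(M)$.
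For $p=t$, these are the cyclic Kaplansky invariants of \cite{dSP}.
For $p=q(t^n)$, they are the classical invariants, with respect to $q$, of the endomorphism $t^n$ of $U_k$.

To deal with adapted bases that have infinite orbits, we also need graded analogues of the invariants of Warfield and Stanton \cite{Warfield72,Stanton}.
Take $p=t$ and $V:=M[t^{-1}]$. Given $v\in V$, write $v=t^{-j}x$ with $x\in M$.
Up to finitely many terms, the sequence $i\mapsto h(t^{i-j}x)$ depends only on $v$; we call it the \textbf{germ} of $v$.
Let $k\in\Z/n$ and let $\bfa=(a_i)_{i\in\N}$ be a strictly increasing sequence of ordinals.
Let $V_{k,\bfa}$ be the space of all $v\in V_k$ whose germ is ultimately at least $\bfa$, and let $V_{k,\bfa}^*$
be the span of the vectors of $V_{k,\bfa}$ whose germ is not ultimately equal to $\bfa$.
The \textbf{Warfield invariants} of $M$ are
$$w_{k,\bfa}(M):=\dim\bigl(V_{k,\bfa}/V_{k,\bfa}^*\bigr)\quad\text{and}\quad w_\infty(M):=\operatorname{rank}M^\infty.$$

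\subsection{Main results}

\begin{Def}
A module $M$ is \textbf{$p$-split} when it has a basis $\bfB$ such that every term $M^\alpha$ of the chain attached to $p$
is spanned by a subset of $\bfB$. It is \textbf{moderate} when:
\begin{itemize}
\item[(M1)] The set $\Sigma(M)$ of the primes $p$ with $T_p(M)\neq 0$ is countable;
\item[(M2)] $M$ is $p$-split for every $p\in\Sigma(M)$;
\item[(M3)] $M$ is a direct summand of a direct sum of modules of countable rank.
\end{itemize}
\end{Def}

Every cycle of countable dimension is moderate, as is every cycle with an adapted basis and every direct summand of a moderate cycle
(Lemmas \ref{splitLemma} and \ref{moderateLemma}). So is every direct sum of cycles of countable dimension that satisfies (M1),
a condition that always holds if $\F$ is countable.

\begin{theo}[Lifting Theorem]\label{liftTheo}
Let $M$ and $N$ be moderate modules with the same Kaplansky invariants. For every isomorphism modulo torsion $\varphi:M\to N$,
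there is an isomorphism $\theta:M\to N$ such that $\theta-\varphi$ has torsion image.

Consequently, two moderate $n$-cycles are equivalent if and only if they have the same Kaplansky invariants and are isomorphic modulo torsion.
\end{theo}

The classification in Theorem \ref{sourceTheo} is the case where $\varphi=0$ and the dimensions are countable.
We shall see that the second assertion becomes false if any one of (M1), (M2), (M3) is removed
(for (M1), over every uncountable field).
When there are adapted bases, the class modulo torsion is itself described by cardinals.

\begin{theo}\label{monomialTheo}
Two $n$-cycles with adapted bases, of any dimension and not necessarily locally finite, are equivalent if and only if
they have the same Kaplansky invariants and the same Warfield invariants.
\end{theo}

For locally nilpotent cycles, we can say exactly how far the Kaplansky invariants reach.

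\begin{theo}[Adapted Basis Theorem]\label{basisTheo}
For a locally nilpotent $n$-cycle $M$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $M$ has an adapted basis;
\item $M$ is a direct summand of a cycle with an adapted basis;
\item $M$ is $t$-split.
\end{enumerate}
Such cycles are classified by their Kaplansky invariants. If $M$ fails these conditions, then there is a locally nilpotent cycle $P$
with an adapted basis such that $M\oplus P$ and $P$ are inequivalent and have the same Kaplansky invariants.
\end{theo}

Thus no larger class of locally nilpotent cycles that is stable under finite direct sums is classified by these invariants.

Finally, let $m=(m_{k,\alpha})$ be a family of cardinals, where $k\in\Z/n$ and $\alpha$ is an ordinal or $\infty$,
which vanishes for all large enough ordinals $\alpha$. Put
$$s_k(\beta,\delta):=\sum_{\beta\leq\gamma<\delta}m_{k,\gamma}\quad\text{and}\quad g_k(\delta):=\sum_{l\in\N}m_{k+1+l,\delta+l}.$$
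A subset of an ordinal $\lambda$ of uncountable cofinality $\cf\lambda$ is \textbf{stationary} if it meets every closed unbounded subset of $\lambda$.

\begin{Def}
The family $m$ is \textbf{admissible} when, for all $k\in\Z/n$:
\begin{itemize}
\item[(A1)] $g_k(\delta)\leq s_k(\beta,\delta)$ whenever $\delta$ is a limit ordinal and $\beta<\delta$;
\item[(A2)] If $\beta<\lambda$, $\cf\lambda>\aleph_0$ and $s_k(\beta,\delta)<\cf\lambda$ for all $\delta<\lambda$,
then the set of limit ordinals $\delta<\lambda$ with $g_k(\delta)>0$ is not stationary in $\lambda$.
\end{itemize}
\end{Def}

\begin{theo}[Realization Theorem]\label{realTheo}
The family $m$ is admissible if and only if there is a locally nilpotent $n$-cycle $M$ with an adapted basis such that
$\kappa_{t,k,\alpha}(M)=m_{k,\alpha}$ for all $k$ and $\alpha$.
\end{theo}

For countable cardinals with countable support, (A2) holds trivially and (A1) is the condition found in \cite{dSP}.
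For $n=1$, the classical criterion \cite[\S 83]{Fuchs} compares sums of invariants over intervals of ordinals.
With two vertices, such sums no longer suffice.

\begin{ex}
Take $n=2$ and a set $\Omega$ of countable limit ordinals. For each $\delta<\omega_1$ that is zero or a limit, put
$m_{1,\delta+l}:=\aleph_1$ for odd $l\in\N$ and $m_{0,\delta+l}:=1$ for even $l\in\N$.
Put $m_{1,\delta}:=1$ for $\delta\in\Omega$, and let all the other terms be zero.
For a countable limit ordinal $\delta$ and $\beta<\delta$, we have $g_1(\delta)=s_1(\beta,\delta)=\aleph_1$ and $s_0(\beta,\delta)=\aleph_0$,
while $g_0(\delta)$ is $1$ if $\delta\in\Omega$ and $0$ otherwise.
The sums $s_k$ over infinite intervals do not depend on $\Omega$. Yet $m$ is admissible if and only if $\Omega$ is not stationary in $\omega_1$.
\end{ex}

Let us compare these statements with the ungraded theory.
For $n=1$, the classification and the maximality in Theorem \ref{basisTheo} belong to the theory of totally projective modules
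of Hill and of Crawley and Hales \cite{CH,Fuchs,Walker}, and Theorem \ref{monomialTheo} is a counterpart of Warfield's classification
of summands of simply presented modules \cite{Warfield72,HR}.
Other classifications of mixed modules concern countable groups of rank one \cite{Megibben}, or countably generated modules
over a complete discrete valuation ring and their direct sums \cite{RY,Bang70,Bang71}.
The cancellation of torsion summands is studied in \cite{Crawley,GM}.
The Lifting Theorem requires no decomposition basis, no completeness of the ring, and no bound on the rank or on the invariants;
we know of no earlier result of this generality, even for $n=1$.

Several tools are borrowed. Theorem \ref{extTheo} is a graded version of Hill's extension theorem, and its proof follows the method of
Kaplansky--Mackey and Walker \cite{Kaplansky,Walker}. Replacing independent vectors by multiples, in order to control relative invariants,
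is a device from the theory of Warfield modules. A passage to completions followed by patching over the primes is also used,
for countable abelian groups, in \cite{CompDim}.

Section \ref{heightSection} gathers the tools. The Lifting Theorem is proved in Section \ref{liftSection}, which ends with the three counterexamples.
Theorem \ref{monomialTheo} is derived in Section \ref{monomialSection}, and the last two theorems are proved in Section \ref{realSection}.

\section{Heights and the extension of isomorphisms}\label{heightSection}

In this section, a prime $p$ is fixed. Heights are computed in the ambient module.

\subsection{Basic results on heights}

For a subspace $A$ of $M$, let $G_\alpha(A)$ be the image of $A\cap M^\alpha$ in $M^\alpha/M^{\alpha+}$, and put
$K_\alpha(A):=G_\alpha(A)\cap K_\alpha(M)$. For $x\neq 0$ of height $\alpha$, we write $[x]$ for its class in $G_\alpha(M)$.

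A sum of subspaces $A_i$ is \textbf{orthogonal}, written with $\perp$, if $h(\sum a_i)=\min h(a_i)$ for all finite sums with $a_i\in A_i$.
It is then direct, and $G_\alpha(\sum A_i)=\bigoplus G_\alpha(A_i)$.
If the $A_i$'s are submodules, we also have $K_\alpha(\sum A_i)=\bigoplus K_\alpha(A_i)$, because the condition $px\in pM^{\alpha+}$ is a lower bound on $h(px)$.
For $A+B$ to be orthogonal, it suffices that $h(a+b)\leq h(b)$ for all $a\in A$ and $b\in B$.
A basis is orthogonal if the sum of its lines is. Thus $M$ is $p$-split if and only if it has an orthogonal basis.

A vector $x$ is \textbf{proper} for $A$ if it has the greatest height in $x+A$.
For $x\neq 0$, this means that $[x]\notin G_{h(x)}(A)$, or again that $A+\F x$ is an orthogonal sum.
Given subspaces $A\subset L$, we say that $A$ is \textbf{nice} in $L$ when every coset of $A$ in $L$ contains a proper vector.

\begin{lemma}\label{GSLemma}
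Let $A$ be nice in $L$.
\begin{enumerate}[(a)]
\item If $A\subset A'\subset L$ and $A'/A$ is finite-dimensional, then $A'$ is nice in $L$.
\item If $L/A$ has countable dimension, then $L=A\perp W$ for some $W$ with an orthogonal basis.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $A'=A\perp\F x$. Then $G_\beta(A')=G_\beta(A)$ for $\beta\neq h(x)$.
Take $y\in L\smallsetminus A'$ proper for $A$. If it is not proper for $A'$, then $h(y)=h(x)$ and $y+A'$ contains a vector of greater height,
which we can take proper for $A$. Its height differs from $h(x)$, so it is proper for $A'$.
For (b), adjoin one proper vector at a time, using (a).
\end{proof}

\begin{lemma}\label{splitLemma}
Modules of countable dimension are $p$-split. Direct sums and direct summands of $p$-split modules are $p$-split.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{GSLemma}(b) with $A=0$, and direct sums are clear.
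For summands we argue as in \cite{Kaplansky58}. Let $e$ be an idempotent endomorphism of a module $M$ with orthogonal basis $\bfB$.
Each vector lies in an $e$-stable subspace spanned by a countable subset of $\bfB$.
So $M$ is the union of a continuous well-ordered chain of $e$-stable subspaces $L_\xi$, each spanned by a subset of $\bfB$,
with $L_0=0$ and $L_{\xi+1}/L_\xi$ of countable dimension. These are nice in $M$.
If $x\in eM$, $l\in L_\xi$ and $x+l$ is proper for $L_\xi$, then $x+el$ is proper for $eL_\xi$.
Hence $eL_\xi$ is nice in $eM$, and we apply Lemma \ref{GSLemma}(b) to each inclusion $eL_\xi\subset eL_{\xi+1}$.
\end{proof}

\subsection{An extension theorem}

\begin{theo}[Extension Theorem]\label{extTheo}
Let $A\subset M$ and $B\subset N$ be submodules with $p$-primary quotients. Assume that $M=A\perp W$ and $N=B\perp W'$,
where the subspaces $W$ and $W'$ have orthogonal bases, and that
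$$K_\alpha(M)/K_\alpha(A)\simeq K_\alpha(N)/K_\alpha(B)$$
for every $\alpha$ (ordinal or $\infty$). Then every height-preserving isomorphism $A\to B$ extends to an isomorphism $M\to N$.
\end{theo}

\begin{proof}
A height-preserving isomorphism $\eta:C\to D$ between submodules induces isomorphisms $K_\alpha(C)\to K_\alpha(D)$.
By assumption, those induced by the given mapping extend to isomorphisms $\sigma_\alpha:K_\alpha(M)\to K_\alpha(N)$.
Call $\eta$ \emph{compatible} if it extends the given mapping and induces the restriction of $\sigma_\alpha$ for all $\alpha$.

Let $\eta:C\to D$ be compatible with $C$ nice in $M$, and let $x\notin C$ satisfy $px\in C$.
We extend $\eta$ to $C':=C+Rx$. Take $x$ proper for $C$, and put $\alpha:=h(x)$.
We need $y\in N^\alpha$, of the same degree as $x$, such that $py=\eta(px)$ and the class of $y$ lies outside of $G_\alpha(D)$.

\smallskip
\noindent\textbf{Case 1: $[x]\in G_\alpha(C)+K_\alpha(M)$.}
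After subtracting a vector of $C\cap M^\alpha$ from $x$, we have $[x]\in K_\alpha(M)\smallsetminus K_\alpha(C)$.
Then $\eta(px)=py_1$ for some $y_1\in N^{\alpha+}$. Choose $y_2\in N^\alpha\cap\Ker p$ representing $\sigma_\alpha[x]$, and put $y:=y_1+y_2$.
The class $[y]=\sigma_\alpha[x]$ lies in $K_\alpha(N)\smallsetminus K_\alpha(D)$, hence outside of $G_\alpha(D)$.

\smallskip
\noindent\textbf{Case 2: $[x]\notin G_\alpha(C)+K_\alpha(M)$.}
Choose any $y\in N^\alpha$ of the right degree with $py=\eta(px)$. If its class were in $G_\alpha(D)$, then $y-\eta(c)\in N^{\alpha+}$
for some $c\in C\cap M^\alpha$. This would give $\eta(p(x-c))\in pN^{\alpha+}$, whence $p(x-c)\in pM^{\alpha+}$, against the assumption.

\smallskip
The annihilators of $x$ modulo $C$ and of $y$ modulo $D$ both equal $pR$, so $c+rx\mapsto\eta(c)+ry$ is an isomorphism $C'\to D+Ry$.
A homogeneous $r\notin pR$ is invertible modulo $p$, so $rx$ and $ry$ are proper of height $\alpha$, and
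$$h(c+rx)=\min(h(c),\alpha)=h(\eta(c)+ry).$$
Thus heights are preserved, $G_\alpha(C')=G_\alpha(C)\oplus R[x]$, and $G_\beta(C')=G_\beta(C)$ for $\beta\neq\alpha$.
It follows that $K_\alpha(C')$ is $K_\alpha(C)\oplus R[x]$ in Case 1 and $K_\alpha(C)$ in Case 2. So the extension is compatible.

Since $M/A$ is $p$-primary, Lemma \ref{GSLemma}(a) lets us iterate: any finite set of vectors can be added to a nice domain
by a finite-dimensional compatible extension. The same holds for the range.

Call a submodule of $M$ a \emph{coordinate submodule} if it is spanned by $A$ and a subset of the basis of $W$, and likewise in $N$.
Such submodules are nice. By Zorn's lemma, there is a maximal compatible isomorphism $\eta:C\to D$ between coordinate submodules.
Given $x\in M$ and $y\in N$, take a finite-dimensional compatible extension $C_0\to D_0$ with $x\in C_0$ and $y\in D_0$.
Once $C_i\to D_i$ is built, only finitely many basis vectors of $W$ outside of $C$ occur in the vectors of $C_i$, and similarly for $D_i$.
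Take a finite-dimensional compatible extension $C_{i+1}\to D_{i+1}$ whose domain and range contain them.
The union is a compatible isomorphism between coordinate submodules, so it equals $\eta$. Hence $C=M$ and $D=N$.
\end{proof}

\subsection{Completions}

Let $\calO$ be the completion of $R_0$ at $pR\cap R_0$, and put $\wh M:=\calO\otimes_{R_0}M$.
This is a module over $\wh R$, a ring in which every non-zero homogeneous element is a power of $p$ times a homogeneous unit.
We use the same letter for a vector of $M$ and for its image in $\wh M$.

The functor $M\mapsto\wh M$ is exact. It sends a torsion module to its $p$-primary part, and a torsion-free module to a torsion-free one.
Hence $T_p(\wh M)=T_p(M)$ for every $M$.
Besides, $M^\alpha\cap T_p(M)=T_p(M)^\alpha$ by induction on $\alpha$, since $px\in T_p(M)$ implies $x\in T_p(M)$.
Therefore \emph{the vectors of $T_p(M)$ have the same height in $M$ and in $\wh M$}, and $K_\alpha(\wh M)\simeq K_\alpha(M)$.

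\begin{lemma}\label{niceLemma}
Let $S$ be a nice submodule of $M$. Assume that some endomorphism $\rho$ of $M$ satisfies $\rho(S)=0$ and $(1-\rho)(M)\subset\overline S$.
Then $\wh S+\wh C$ is nice in $\wh M$ for every finitely generated submodule $C$ of $M$.
\end{lemma}

\begin{proof}
We have $(M/S)^\alpha=(M^\alpha+S)/S$ by induction, niceness being used at limit steps and at $\infty$.
So a vector that is proper for $S$ has the same height as its class in $M/S$.

We first treat $C=0$. Let $x\in\wh M$. Since the completion of $\overline S/S$ is $T_p(M/S)$, we have $(1-\wh\rho)x\in y+\wh S$
for some $y\in M$ whose class $\bar y$ lies in $T_p(M/S)$. Take $y$ proper for $S$.
Let $z\in x+\wh S$. Then $\wh\rho z=\wh\rho x$, so $h(z)\leq h(\wh\rho x)$. Moreover, $(1-\wh\rho)z$ maps to $\bar y$ in $\wh{M/S}$, so
$$h(z)\leq h_{\wh{M/S}}(\bar y)=h_{M/S}(\bar y)=h_M(y)\leq h_{\wh M}(y).$$
Hence $\wh\rho x+y$, which belongs to $x+\wh S$, is proper for $\wh S$.

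Now let $x\notin\wh S+\wh C$ have degree $k$. The non-empty sets among
$$Z_\alpha:=\{c\in\wh C_k : x+c\in\wh S+\wh M^\alpha\}$$
form a chain of cosets of $\calO$-submodules of $\wh C_k$. A finitely generated module over a complete discrete valuation ring
is linearly compact, so every such chain has a common point $c$. A vector of $x+c+\wh S$ that is proper for $\wh S$
is then proper for $\wh S+\wh C$.
\end{proof}

\begin{lemma}\label{freezeLemma}
Let $C$ be a finitely generated submodule of $M$.
\begin{enumerate}[(a)]
\item The space $G_\alpha(\wh C)$ is finite-dimensional for every ordinal $\alpha$, and it is non-zero for only countably many $\alpha$.
\item Given $d\in M$ and an ordinal $\alpha$, we have $G_\alpha(\wh C+\wh Rp^md)=G_\alpha(\wh C)$ for all large enough $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $G_\alpha(\wh C)$ is finitely generated over $\calO$ and killed by $p$.
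If it is non-zero, then by Krull's intersection theorem $\wh C\cap\wh M^\alpha$ and $\wh C\cap\wh M^{\alpha+1}$
have distinct images in $\wh C/p^m\wh C$ for some $m$. This quotient is finite-dimensional, so each $m$ accounts for finitely many $\alpha$.

(b) If no non-zero homogeneous $r\in\wh R$ satisfies $rd\in\wh C+\wh M^\alpha$, then $\wh C+\wh Rd$ and $\wh C$ have the same intersection with $\wh M^\alpha$.
Otherwise $p^id\in\wh C+\wh M^\alpha$ for some $i$, and then $\wh Rp^md\subset\wh C+\wh M^{\alpha+1}$ for all $m>i$.
\end{proof}

\subsection{A partitioning lemma}

The following form of the classical disjoint refinement lemma serves both for uniqueness and for existence.

\begin{lemma}[Partitioning Lemma]\label{partLemma}
Let $\mu$ be an infinite cardinal. Let $(X_i)$ be a family of sets of cardinality at least $\mu$, such that no point lies in $X_i$ for more than $\mu$ indices $i$.
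Then there are pairwise disjoint subsets $X_i'\subset X_i$ with $|X_i'|=|X_i|$.
\end{lemma}

\begin{proof}
Cut each $X_i$ into $|X_i|$ pieces of cardinality $\mu$. In the indexed family of all pieces, each one meets at most $\mu$ others.
So each connected component of the intersection graph has at most $\mu$ pieces.
Enumerating it in order type at most $\mu$, we pick distinct points in its pieces, one after the other.
Let $X_i'$ consist of the points picked for the pieces of $X_i$.
\end{proof}

\section{The classification of moderate cycles}\label{liftSection}

Let $M$, $N$ and $\varphi$ be as in the Lifting Theorem, and let $\psi$ be an inverse of $\varphi$ modulo torsion.
The Kaplansky invariants show that $\Sigma(M)=\Sigma(N)$; call this set $\Sigma$.
We shall construct a single submodule $A$ of $M$, with torsion quotient, such that the Extension Theorem applies to
the restriction of $\wh\varphi$ to $\wh A$ for every $p\in\Sigma$.

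\subsection{A filtration with countable steps}

For each $p\in\Sigma$, fix bases $\bfB_p$ of $M$ and $\bfB_p'$ of $N$ that are orthogonal with respect to $p$.
Write $M=eE$, where $e$ is an idempotent endomorphism of $E=\bigoplus_{i\in I}E_i$ and the $E_i$'s have countable rank.
For $J\subset I$, put $E_J:=\bigoplus_{i\in J}E_i$ and let $\pi_J$ be the projection onto $E_J$.
A triple $(S,S',J)$, made of submodules of $M$ and $N$ and of a subset of $I$, is \emph{closed} when:
\begin{itemize}
\item For all $p\in\Sigma$, $S$ is spanned by a subset of $\bfB_p$, and $S'$ by a subset of $\bfB_p'$;
\item $\varphi(S)\subset S'$ and $\psi(S')\subset S$;
\item $S\subset E_J$ and $e(E_J)\subset\overline S$.
\end{itemize}
Closed triples are stable under sums (with unions in the third entry).
The requirements can be met by making countably many vectors and indices accompany each given vector or index:
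here we use that $\Sigma$ is countable and that $e(E_i)$ has countable rank.
So $\omega$ successive enlargements put any vector of $M$ or $N$ in a closed triple with $S$ and $S'$ of countable dimension.
Hence there is a continuous well-ordered chain of closed triples $(S_\xi,S_\xi',J_\xi)$ that starts from $(0,0,\emptyset)$,
exhausts $M$ and $N$, and whose quotients $S_{\xi+1}/S_\xi$ and $S_{\xi+1}'/S_\xi'$ have countable dimension.

Let $\rho_\xi$ be the restriction of $e\pi_{I\smallsetminus J_\xi}$ to $M$, and put $\rho_\xi':=\varphi\rho_\xi\psi$.
Since $1-\rho_\xi'=(1-\varphi\psi)+\varphi(1-\rho_\xi)\psi$, we have
$$\rho_\xi(S_\xi)=0,\quad(1-\rho_\xi)(M)\subset\overline{S_\xi},\quad\rho_\xi'(S_\xi')=0,\quad(1-\rho_\xi')(N)\subset\overline{S_\xi'}.$$
Thus Lemma \ref{niceLemma} applies to $S_\xi$ and to $S_\xi'$, for every $p\in\Sigma$.

Take a maximal family $(x_j)$ of vectors of $S_{\xi+1}$ that is $R$-independent modulo $S_\xi$. It is countable.
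Choose $q_j\in R_0\smallsetminus\{0\}$ such that
$$q_j(1-\rho_\xi)x_j\in S_\xi\quad\text{and}\quad q_j(1-\psi\varphi)\rho_\xi x_j=0,$$
and put $d_j:=q_j\rho_\xi x_j$. Then $d_j\equiv q_jx_j$ modulo $S_\xi$, and both $\rho_\xi$ and $\psi\varphi$ fix $d_j$.
So the $d_j$'s generate a free submodule $D_\xi$ of $S_{\xi+1}$, and $S_{\xi+1}/(S_\xi+D_\xi)$ is torsion.
The quotient $S_{\xi+1}'/(S_\xi'+\varphi D_\xi)$ is also torsion, because each $y\in S_{\xi+1}'$ differs from
$\varphi\psi y\in\varphi(S_{\xi+1})$ by a torsion vector.

Let $p\in\Sigma$. The endomorphism $\wh\rho_\xi$ kills $\wh S_\xi$ and fixes $\wh D_\xi$ pointwise, so $h(s+d)\leq h(d)$ for
$s\in\wh S_\xi$ and $d\in\wh D_\xi$. The same argument works with $\rho_\xi'$, which fixes $\varphi D_\xi$ pointwise. We obtain orthogonal sums
\begin{equation}\label{orthEq}
\wh S_\xi\perp\wh D_\xi\quad\text{and}\quad\wh S_\xi'\perp\wh\varphi\wh D_\xi.
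\end{equation}
In particular, with $D:=\sum_\xi D_\xi$, the module $\wh D$ is the orthogonal sum of the $\wh D_\xi$'s.
Finally, $\wh\varphi$ preserves heights on $\wh D$, since $\wh\psi\wh\varphi$ is the identity there.

\subsection{Shrinking the free submodules}

For a triple $\tau=(p,k,\alpha)$ with $p\in\Sigma$, let $K_\tau$ stand for the component of degree $k$ of $K_\alpha$,
computed in the completion at $p$. Put
$$X_\tau:=\{\xi : K_\tau(\wh D_\xi)\neq0\}.$$
This set is empty if $\alpha=\infty$, as $\wh D_\xi$ is torsion-free.
By (M1) and Lemma \ref{freezeLemma}(a), each $\xi$ belongs to $X_\tau$ for only countably many $\tau$.
Applying the Partitioning Lemma to the infinite $X_\tau$'s, we get pairwise disjoint subsets $X_\tau'\subset X_\tau$ with $|X_\tau'|=|X_\tau|$.
If $X_\tau$ is finite, put $X_\tau':=\emptyset$.

\begin{lemma}\label{shrinkLemma}
Each $D_\xi$ has a submodule $A_\xi$, with torsion quotient, such that:
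\begin{enumerate}[(a)]
\item For all $\tau$, the space $K_\tau(\wh A_\xi)$ is finite-dimensional, and it is zero if $\xi\in X_\tau'$;
\item For all $p\in\Sigma$, $\wh S_\xi+\wh A_\xi$ is nice in $\wh S_{\xi+1}$, and $\wh S_\xi'+\wh\varphi\wh A_\xi$ is nice in $\wh S_{\xi+1}'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the generators $d_j$ of $D_\xi$ by $\N$, padding with zeros if necessary.
Choose a non-decreasing sequence of finite-dimensional subspaces $V_j$ with $S_{\xi+1}=S_\xi+\bigcup_jV_j$, and likewise $V_j'$ in $S_{\xi+1}'$.
Enumerate $\Sigma$, and enumerate the triples $\tau$ such that $\xi\in X_\tau$.

We construct elements $r_j\in R_0\smallsetminus\{0\}$ and finite sets $\Phi_0\subset\Phi_1\subset\cdots$ of pairs $(p,\alpha)$,
with $p\in\Sigma$ and $\alpha$ an ordinal. At stage $j$, the module $C_j:=\sum_{i<j}Rr_id_i$ is known. For each $p\in\Sigma$, the submodules
$$L_j:=\wh S_\xi\perp\wh C_j\quad\text{and}\quad L_j':=\wh S_\xi'\perp\wh\varphi\wh C_j$$
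are nice by Lemma \ref{niceLemma}. Let $\Phi_j$ consist of the pairs from the earlier stages, together with:
\begin{itemize}
\item The pair $(p,\alpha)$ such that $\xi\in X_{(p,k,\alpha)}'$ for some $k$, if there is one;
\item The pairs that come from the first $j$ triples $\tau$ with $\xi\in X_\tau$;
\item The pairs $(p,\alpha)$ where $p$ is among the first $j$ primes of $\Sigma$, and the ordinal $\alpha$ is the greatest height
in a coset $x+L_j$ with $x\in V_j$, or in a coset $x'+L_j'$ with $x'\in V_j'$.
\end{itemize}
The last item contributes finitely many pairs. Indeed, $L_j+V_j=L_j\perp W$ for some finite-dimensional $W$ by Lemma \ref{GSLemma},
and the greatest heights in question are heights of vectors of $W$; the same goes for $L_j'$.
By Lemma \ref{freezeLemma}(b), taking $r_j$ divisible by high powers of finitely many primes ensures that
$G_\alpha(\wh C_{j+1})=G_\alpha(\wh C_j)$ for all $(p,\alpha)\in\Phi_j$.

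Put $A_\xi:=\bigcup_jC_j$. Then
\begin{equation}\label{frozenEq}
G_\alpha(\wh A_\xi)=G_\alpha(\wh C_j)\quad\text{for all }(p,\alpha)\in\Phi_j.
\end{equation}
Since $C_0=0$, this and Lemma \ref{freezeLemma}(a) give (a).

For (b), put $L:=\wh S_\xi\perp\wh A_\xi$. As $S_{\xi+1}/(S_\xi+A_\xi)$ is torsion, it maps onto $\wh S_{\xi+1}/L$.
So every non-zero coset of $L$ in $\wh S_{\xi+1}$ has the form $x+L$ with $x\in V_j$, where $j$ can be taken so large that $p$ is among the first $j$ primes.
Let $z\in x+L_j$ be proper for $L_j$, of height $\alpha$. If $\alpha=\infty$, then $z$ is proper for $L$ because $0\notin x+L$.
Otherwise $(p,\alpha)\in\Phi_j$, and \eqref{orthEq} and \eqref{frozenEq} yield $G_\alpha(L)=G_\alpha(L_j)$; again $z$ is proper for $L$.
The argument in $\wh N$ is identical, since $\wh\varphi$ preserves heights on $\wh D_\xi$ and therefore transports \eqref{frozenEq}.
\end{proof}

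\subsection{Proof of the Lifting Theorem}

Put $A:=\sum_\xi A_\xi$ and $B:=\varphi(A)$. Induction along the filtrations shows that $M/A$ and $N/B$ are torsion.

Fix $p\in\Sigma$. The quotient $\wh S_{\xi+1}/(\wh S_\xi+\wh A_\xi)$ is the $p$-primary part of $S_{\xi+1}/(S_\xi+A_\xi)$, so it has countable dimension.
By Lemmas \ref{shrinkLemma}(b) and \ref{GSLemma}(b),
$$\wh S_{\xi+1}=\wh S_\xi\perp\wh A_\xi\perp W_\xi,$$
where $W_\xi$ has an orthogonal basis. By induction on $\xi$, the module $\wh M$ is the orthogonal sum of all the $\wh A_\xi$'s and $W_\xi$'s.
Thus $\wh M=\wh A\perp W$, where $W$ has an orthogonal basis. Likewise $\wh N=\wh B\perp W'$.

Next, let $\tau=(p,k,\alpha)$. Over $R_0/(pR\cap R_0)$, the spaces $K_\tau(\wh M)$ and $K_\tau(\wh N)$ have the same dimension $\kappa$.
We claim that their subspaces $K_\tau(\wh A)=\bigoplus_\xi K_\tau(\wh A_\xi)$ and $K_\tau(\wh B)$ have the same codimension.
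If $X_\tau$ is finite, this holds because they have the same finite dimension.
If $X_\tau$ is infinite, then $K_\tau(\wh A)$ has dimension at most $|X_\tau|$. Its codimension is at least $|X_\tau|$,
because it intersects $\bigoplus_{\xi\in X_\tau'}K_\tau(\wh D_\xi)$ trivially. So its codimension is $\kappa$.
Transporting these subspaces by $\wh\varphi$, we see that $K_\tau(\wh B)$ also has codimension $\kappa$.

The Extension Theorem now provides an isomorphism of $R$-modules $\theta_p:\wh M\to\wh N$ that agrees with $\wh\varphi$ on $\wh A$.
The difference $\theta_p-\wh\varphi$ induces a morphism
$$\varepsilon_p:\ T_p(M/A)=\wh M/\wh A\longrightarrow T_p(\wh N)=T_p(N).$$
Put $\varepsilon_p:=0$ for $p\notin\Sigma$. As $M/A$ is torsion, the $\varepsilon_p$'s define a morphism $\varepsilon:M/A\to T(N)$. Set
$$\theta(x):=\varphi(x)+\varepsilon(x+A).$$
For $p\in\Sigma$, the morphism $\theta$ coincides with $\theta_p$ on $T_p(M)$. Hence it maps $T(M)$ isomorphically onto $T(N)$.
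It also induces the same mapping $M/T(M)\to N/T(N)$ as $\varphi$, and that mapping is bijective.
Therefore $\theta$ is an isomorphism, and the Lifting Theorem is proved. \qed

\subsection{None of the three conditions can be omitted}

In each example, $M$ and $N$ have the same Kaplansky invariants, are isomorphic modulo torsion, and satisfy two of the three conditions.
Yet they are not isomorphic.

\begin{ex}[without (M1)]
Let $\F$ be uncountable. Inside $\prod_pR/pR$, consider the torsion submodule $P:=\bigoplus_pR/pR$ and the module $L:=\overline{R\mathbf 1}$ of rank one.
For each $p$, we have $L=(R/pR)\oplus L'$ with $pL'=L'$. So $L$ is $p$-split, and $\mathbf 1$ generates $L/pL$.
Take $M:=L^{(\N)}$ and $N:=M\oplus P$, whose torsion submodules are isomorphic.
Given a morphism $M\to P$, its $p$-component kills all the copies of $\mathbf 1$, and hence vanishes, for all but countably many $p$.
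So $P$ is a quotient of $N$ but not of $M$.
\end{ex}

\begin{ex}[without (M2)]
This example is classical. Take $M:=T_t\bigl(\prod_{j\geq1}R/t^jR\bigr)$ and $N:=\bigoplus_{j\geq1}R/t^jR$.
In both, $K_\alpha$ is the socle of $R/t^{\alpha+1}R$ if $\alpha$ is finite, and is zero otherwise. Only $N$ has countable dimension.
\end{ex}

\begin{ex}[without (M3)]
Let $P:=\bigoplus_{j\geq1}(R/t^jR)^{(\N)}$ and $\widetilde P:=\varprojlim P/t^iP$.
The module $\widetilde P$ is not torsion, $\bigcap_it^i\widetilde P=0$, and $t$ is surjective on $\widetilde P/P$.
Choose $\zeta\in\F[[t^n]]\smallsetminus\F(t)$ and put
$$Q:=\{x\in\F[[t]] : t^ix\in R+R\zeta\text{ for some }i\}.$$
This module has countable dimension, and taking the coefficient of $\zeta$ gives $Q/R\simeq R[t^{-1}]$.
So, for some set $I$, there is a surjective morphism $\pi:Q^{(I)}\to\widetilde P/P$ that vanishes on $R^{(I)}$. Put
$$M:=\{(b,x)\in\widetilde P\oplus Q^{(I)} : b+P=\pi(x)\}\quad\text{and}\quad N:=M\oplus P.$$
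Then $T(M)=P\simeq T(N)$ and $M/P\simeq Q^{(I)}$.
With respect to $t$, the module $Q^{(I)}$ has an orthogonal basis of vectors of finite height. These lift to $M$ with the same heights.
Together with an orthogonal basis of $P$, the lifts form an orthogonal basis of $M$. Thus (M1) and (M2) hold.

If $M\simeq N$, there are morphisms $f:M\to P$ and $g:P\to T(M)=P$ with $fg=1$.
The endomorphism $f_1$ of $\widetilde P$ induced by $f_{|P}$ then has a right inverse.
We can write $f(b,x)=f_1(b)+f_2(x)$ for a morphism $f_2:Q^{(I)}\to\widetilde P$.
On each copy of $Q$, the vector $f_2(1)=f(0,1)$ is killed by some $t^m$.
So $t^mf_2$ factors through $Q/R$ on that copy, and hence vanishes on it.
Thus $f_2$ has torsion image. Since $M$ projects onto $\widetilde P$, so does $f_1$, which contradicts its surjectivity.
\end{ex}

\section{The classification of cycles with an adapted basis}\label{monomialSection}

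\subsection{The components of an adapted basis}

Let $\bfB$ be an adapted basis of $M$, so that $t\bfB\subset\bfB\cup\{0\}$.
Its \textbf{components} are the classes for the relation ``$t^ix=t^jy$ for some $i,j\in\N$''.
Each component $Y$ spans a submodule $\F Y$, and $M$ is the direct sum of these.
Call $Y$ \textbf{free} if, for $y\in Y$, the vectors $t^iy$ are pairwise distinct.
In that case, $(\F Y)[t^{-1}]$ is free over $R[t^{-1}]$ with basis $y$.
Otherwise, every vector of $Y$ is killed by some $t^i(t^j-1)$ with $j\geq 1$, and $\F Y$ is torsion.

\begin{lemma}\label{moderateLemma}
A module with an adapted basis is $p$-split for every prime $p$, and it is moderate.
\end{lemma}

\begin{proof}
By the above, each $\F Y$ has rank at most one, and a prime of $\Sigma(M)$ is $t$ or divides some $t^j-1$. This gives (M3) and (M1).
For $p=t$, induction shows that each $M^\alpha$ is spanned by a subset of $\bfB$.
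Let $p\neq t$ and $L:=\F Y$. Then $T_t(L)\subset L^\infty$, and $L/T_t(L)$ embeds in the cyclic $R[t^{-1}]$-module $L[t^{-1}]$.
So $L/L^\infty$ has countable dimension. The subspace $L^\infty$ is nice and all its bases are orthogonal, so Lemma \ref{GSLemma}(b) shows that $L$ is $p$-split.
\end{proof}

In the rest of the article, heights refer to $p=t$.
The \textbf{type} of a free component $Y$ is the class of the sequence $\bigl(\deg t^iy,h(t^iy)\bigr)_{i\in\N}$, where $y\in Y$.
Here, two sequences are identified when they become equal after an initial segment is deleted from each.
The free components that contain a vector of height $\infty$ all have the same type, which we call $\infty$.

\begin{lemma}\label{typeLemma}
The number of free components of type $\infty$ is $w_\infty(M)$. The number of free components with the type of $(k+i,a_i)_{i\in\N}$ is $w_{k,\bfa}(M)$.
\end{lemma}

\begin{proof}
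The first statement holds because $M^\infty$ is spanned by the vectors of $\bfB$ of height $\infty$.
In a direct sum, the germ of a vector is the termwise minimum of the germs of its components.
So $V_{k,\bfa}$ and $V_{k,\bfa}^*$ commute with direct sums, and we may assume that $M=\F Y$.
If $Y$ is not free, or has type $\infty$, then every $x\in M$ satisfies $t^ix\in M^\infty$ for large $i$, and $w_{k,\bfa}(M)=0$.

Otherwise, $V$ has the basis $(t^jy)_{j\in\Z}$. The germs of these vectors increase strictly with $j$,
and a non-zero linear combination has the germ of its lowest term.
If some $t^jy$ has degree $k$ and germ $\bfa$, that is if $Y$ has the stated type, then $V_{k,\bfa}=R_0t^jy$ and $V_{k,\bfa}^*=R_0t^{j+n}y$,
so $w_{k,\bfa}(M)=1$. If not, no vector of $V_k$ has germ $\bfa$, and $w_{k,\bfa}(M)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{monomialTheo}}

The invariants were defined without reference to a basis, so they agree for equivalent cycles.
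Conversely, let $M$ and $N$ have adapted bases and the same invariants.
By Lemma \ref{typeLemma}, there is a type-preserving bijection $Y\mapsto Y'$ between their free components.

Choose $y\in Y$ and $y'\in Y'$ with the same sequence of degrees and heights, and put $\varphi(t^iy):=t^iy'$.
For the other vectors $x\in Y$, we define $\varphi(x)$ by induction on the number of steps that $x$ needs to reach the orbit of $y$,
maintaining the inequality $h(\varphi(x))\geq h(x)$.
Since $h(\varphi(tx))\geq h(tx)$, there is indeed a vector $\varphi(x)\in\F Y'$, with the degree of $x$ and of height at least $h(x)$,
such that $t\varphi(x)=\varphi(tx)$. This defines a morphism $\varphi:\F Y\to\F Y'$.
Symmetrically, we get $\psi:\F Y'\to\F Y$ with $\psi(y')=y$.
As $1-\psi\varphi$ kills $y$, its image is torsion, and the same goes for $1-\varphi\psi$.

Summing these morphisms, and taking zero on the components that are not free, we obtain an isomorphism modulo torsion from $M$ to $N$.
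Lemma \ref{moderateLemma} and the Lifting Theorem give $M\simeq N$. \qed

\section{The possible Kaplansky invariants}\label{realSection}

\subsection{Admissibility is necessary}

\begin{prop}\label{necProp}
If $M$ is locally nilpotent and $t$-split, then the family $m_{k,\alpha}:=\kappa_{t,k,\alpha}(M)$ is admissible.
\end{prop}

\begin{proof}
For an ordinal $\gamma$, multiplication by $t$ maps $G_\gamma(M)$ onto $G_{\gamma+1}(M)$, with kernel $K_\gamma(M)$.
Every class is killed after finitely many such steps, so
$$\dim G_\delta(M)_{k+1}=g_k(\delta).$$

Let $\bfB$ be an orthogonal basis. For each $b\in\bfB$ of successor height $\gamma+1$, choose $b^-\in M^\gamma$ with $tb^-=b$.
Call $\bfC\subset\bfB$ \emph{stable} if, for all $b\in\bfC$, the span of $\bfC$ contains $tb$, and also $b^-$ when it is defined.
This span $S$ is then a submodule, and $tG_\gamma(S)=G_{\gamma+1}(S)$ for every ordinal $\gamma$.
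Unions and intersections of stable sets are stable, and each vector of $\bfB$ lies in a countable stable set.

Fix $k$ and $\beta$. For each ordinal $\gamma$, choose vectors that represent a basis of $K_\gamma(M)_k$.
Let $\bfC_\delta$ be the least stable set whose span contains those chosen for $\beta\leq\gamma<\delta$.
Then $|\bfC_\delta|\leq\aleph_0\cdot s_k(\beta,\delta)$, and $\bfC_\delta=\bigcup_{\gamma<\delta}\bfC_\gamma$ if $\delta$ is a limit ordinal.

\smallskip
\noindent\textbf{Claim.} \emph{If $\delta>\beta$ is a limit ordinal, then $\bfC_\delta$ contains every $y\in\bfB$ of degree $k+1$ and height $\delta$.}

Suppose that $y\notin\bfC_\delta$, and let $S$ be the span of $\bfC_\delta$. Write $y=t(s+x)$ with $s,x\in M_k\cap M^\beta$,
where $s\in S$ and $x$ is in the span of $\bfB\smallsetminus\bfC_\delta$.
By orthogonality, $tx=y-ts$ has height at most $\delta$. So $\gamma:=h(x)$ satisfies $\beta\leq\gamma<\delta$.
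As $y\in M^{\gamma+2}$, we get $t[x]\in G_{\gamma+1}(S)=tG_\gamma(S)$. Hence
$$[x]\in G_\gamma(S)_k+K_\gamma(M)_k=G_\gamma(S)_k,$$
although $x$ is proper for $S$. This proves the claim.

\smallskip
In particular, $g_k(\delta)\leq\aleph_0\cdot s_k(\beta,\delta)$ for all $\beta<\delta$.
If $g_k(\delta)>0$, then all these sums $s_k(\beta,\delta)$ are non-zero. They are therefore infinite, and (A1) follows.

Under the assumptions of (A2), we have $|\bfC_\gamma|<\cf\lambda$ for $\gamma<\lambda$.
So the heights less than $\lambda$ that occur in $\bfC_\gamma$ have a supremum $f(\gamma)<\lambda$, and $f$ is non-decreasing.
The limit ordinals $\delta$ with $\beta<\delta<\lambda$ such that $f(\gamma)<\delta$ for all $\gamma<\delta$ form a closed unbounded subset of $\lambda$.
For such a $\delta$, no vector of $\bfC_\delta$ has height $\delta$, and the claim gives $g_k(\delta)=0$.
\end{proof}

\subsection{Ladders}

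Let $m$ be admissible, and fix $k\in\Z/n$. Let $\calE$ and $\calY$ be sets labelled by ordinals, where $\calE$ has $m_{k,\gamma}$ elements
of each label $\gamma$, and $\calY$ has $g_k(\delta)$ elements of each limit label $\delta$ and no other element.
A \textbf{ladder} for an element of $\calY$ with label $\delta$ is a subset of $\calE$ whose labels form an unbounded subset of $\delta$.

\begin{lemma}\label{ladderLemma}
The elements of $\calY$ can be given pairwise disjoint ladders.
\end{lemma}

\begin{proof}
Call a subset of $\calY$ \emph{served} if its elements can be given pairwise disjoint ladders.
The union of two served sets is served. Indeed, thin each ladder for a label $\delta$ so that its labels are distinct and have order type $\cf\delta$.
Every subset of the same cardinality is then still a ladder. No point lies in more than two ladders, so the Partitioning Lemma applies with $\mu=\aleph_0$.

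We show by induction on $\lambda$ that the set of elements of $\calY$ with label at most $\lambda$ is served.
Only limit ordinals $\lambda$ need attention. Put $\mu:=\cf\lambda$.
There is a continuous strictly increasing sequence $(c_i)_{i\leq\mu}$ from $0$ to $\lambda$ such that
\begin{equation}\label{supplyEq}
s_k(c_i,c_j)\geq\mu\quad\text{whenever $i<j\leq\mu$, $j$ is a limit ordinal and $g_k(c_j)>0$.}
\end{equation}
For $j=\mu$, this holds for any sequence: by (A1), if $g_k(\lambda)>0$ then the labels of $\calE$ below $\lambda$ are unbounded in $\lambda$.
This settles the case $\mu=\aleph_0$. If $\mu>\aleph_0$, then (A2) leaves two possibilities.
Either $g_k$ vanishes on a closed unbounded set of limit ordinals of $\lambda$, and we take the $c_i$'s with $0<i<\mu$ in that set;
or for every $\beta<\lambda$ there is $\delta<\lambda$ with $s_k(\beta,\delta)\geq\mu$, and we arrange that $s_k(c_i,c_{i+1})\geq\mu$ for all $i<\mu$.

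By induction, the elements whose label $\delta$ satisfies $c_i<\delta\leq c_{i+1}$ have disjoint ladders, from which we can delete the points of label less than $c_i$.
Ladders that come from different values of $i$ are then disjoint. So all these elements form a served set.

The remaining elements have a label $c_j$ with $j\leq\mu$ a limit ordinal. For each pair $(i,j)$ as in \eqref{supplyEq},
let $\calE_{i,j}$ be the set of points of $\calE$ whose label $\gamma$ satisfies $c_i\leq\gamma<c_j$.
There are at most $\mu$ such pairs, and $|\calE_{i,j}|\geq\max(\mu,g_k(c_j))$ by \eqref{supplyEq} and (A1).
By the Partitioning Lemma, we can choose points $e_{i,y}\in\calE_{i,j}$, for $y\in\calY$ of label $c_j$ and $i<j$, that are all distinct.
The sets $\{e_{i,y} : i<j\}$ are disjoint ladders. So the remaining elements also form a served set, and the induction is complete.
\end{proof}

\subsection{Proof of the Realization Theorem}

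Admissibility is necessary by Lemma \ref{moderateLemma} and Proposition \ref{necProp}. Conversely, let $m$ be admissible.

For each $k$ and each ordinal $\alpha=\delta+l$, where $\delta$ is zero or a limit and $l\in\N$, take $m_{k,\alpha}$ disjoint strings $(x_0,\dots,x_l)$.
Give $x_i$ the degree $k-l+i$ and the label $\delta+i$, and put $tx_i:=x_{i+1}$ for $i<l$.
We call $x_0$ the \emph{start} and $x_l$ the \emph{end} of the string. Let $M$ be the vector space whose basis $\bfB$ is the union of the strings.

There are $m_{k,\gamma}$ ends of degree $k$ and label $\gamma$, and $g_k(\delta)$ starts of degree $k+1$ and limit label $\delta$.
For each $k$, Lemma \ref{ladderLemma} gives the starts of degree $k+1$ with a limit label pairwise disjoint ladders, made of ends of degree $k$.
Let $t$ send each point of the ladder of $y$ to $y$, and all the other ends to $0$.
Then $\bfB$ is an adapted basis, and labels increase strictly along orbits until $0$ is reached.

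Some orbits may never reach $0$. In each free component, choose one orbit and send all the ends that lie on it to $0$ instead.
Each ladder loses at most one point, so it remains a ladder.
Every infinite orbit used to merge with a chosen one, and the latter contains infinitely many ends. So $M$ is now locally nilpotent.

Let $\bfB^\alpha$ be the set of vectors of $\bfB$ with label at least $\alpha$. Then $t\bfB^\alpha\subset\bfB^{\alpha+1}\cup\{0\}$.
Each vector of $\bfB^{\alpha+1}$ has a preimage in $\bfB^\alpha$: in its string if its label is a successor, and in its ladder otherwise.
By induction, $\bfB^\alpha$ spans $M^\alpha$, and in particular $M^\infty=0$.
The mapping $G_\alpha(M)\to G_{\alpha+1}(M)$ induced by $t$ kills the ends of label $\alpha$,
and it sends the other basis vectors of label $\alpha$ bijectively to those of label $\alpha+1$.
Hence $\kappa_{t,k,\alpha}(M)=m_{k,\alpha}$ for all ordinals $\alpha$.

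Finally, for each $k$, add $m_{k,\infty}$ copies of $R[t^{-1}]/R$, shifted so that the kernel of $t$ has degree $k$.
Each copy has an adapted basis, and its only non-zero Kaplansky invariant is $\kappa_{t,k,\infty}=1$. \qed

\subsection{Proof of the Adapted Basis Theorem}

Locally nilpotent $t$-split modules are moderate. The Lifting Theorem, with $\varphi=0$, shows that their Kaplansky invariants classify them.

Clearly (i) implies (ii), and (ii) implies (iii) by Lemmas \ref{moderateLemma} and \ref{splitLemma}.
If (iii) holds, then Proposition \ref{necProp} and the Realization Theorem provide a locally nilpotent module with an adapted basis
and the same Kaplansky invariants as $M$. It is $t$-split, hence isomorphic to $M$, and (i) holds.

Now let $M$ be any locally nilpotent module. Choose an ordinal $\nu$ with $M^\nu=M^\infty$, and an infinite cardinal $\mu\geq\max(|\nu|,\dim M)$.
Put $m_{k,\alpha}:=\mu$ if $\alpha<\nu$ or $\alpha=\infty$, and $m_{k,\alpha}:=0$ otherwise.
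Condition (A1) is clear. In (A2), the assumption fails if $\lambda\leq\nu$, and the set in question is bounded if $\lambda>\nu$.
So $m$ is realized by a locally nilpotent module $P$ with an adapted basis, and $M\oplus P$ has the same Kaplansky invariants as $P$.
If $M\oplus P\simeq P$, then $M$ satisfies (ii). This proves the last assertion. \qed

\begin{thebibliography}{99}
\bibitem{Bang70} C.M. Bang, Countably generated modules over complete discrete valuation rings. J. Algebra {\bf 14} (1970), 552--560.
\bibitem{Bang71} C.M. Bang, Direct sums of countably generated modules over complete discrete valuation rings. Proc. Amer. Math. Soc. {\bf 28} (1971), 381--388.
\bibitem{Crawley} P. Crawley, The cancellation of torsion abelian groups in direct sums. J. Algebra {\bf 2} (1965), 432--442.
\bibitem{CH} P. Crawley and A.W. Hales, The structure of abelian $p$-groups given by certain presentations. J. Algebra {\bf 12} (1969), 10--23.
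\bibitem{Fuchs} L. Fuchs, {\em Infinite Abelian Groups, Vol. II,} Academic Press, 1973.
\bibitem{GM} R. G\"obel and W. May, Cancellation of direct sums of countable abelian $p$-groups. Proc. Amer. Math. Soc. {\bf 131} (2003), 2705--2710.
\bibitem{HR} R. Hunter and F. Richman, Global Warfield groups. Trans. Amer. Math. Soc. {\bf 266} (1981), 555--572.
\bibitem{Kaplansky} I. Kaplansky, {\em Infinite Abelian Groups,} University of Michigan Press, 1954.
\bibitem{Kaplansky58} I. Kaplansky, Projective modules. Ann. of Math. {\bf 68} (1958), 372--377.
\bibitem{Megibben} C.K. Megibben, On mixed groups of torsion-free rank one. Illinois J. Math. {\bf 11} (1967), 134--144.
\bibitem{RY} J. Rotman and T. Yen, Modules over a complete discrete valuation ring. Trans. Amer. Math. Soc. {\bf 98} (1961), 242--254.
\bibitem{dSP} C. de Seguins Pazzis, Locally finite cycles of linear mappings in countable dimension. arXiv:2208.04915 (2022).
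\bibitem{Stanton} R.O. Stanton, An invariant for modules over a discrete valuation ring. Proc. Amer. Math. Soc. {\bf 49} (1975), 51--54.
\bibitem{Walker} E.A. Walker, Ulm's theorem for totally projective groups. Proc. Amer. Math. Soc. {\bf 37} (1973), 387--392.
\bibitem{Warfield72} R.B. Warfield, Jr., Classification theorems for $p$-groups and modules over a discrete valuation ring. Bull. Amer. Math. Soc. {\bf 78} (1972), 88--92.
\bibitem{Warfield77} R.B. Warfield, Jr., The structure of mixed abelian groups. In {\em Abelian Group Theory,} Lecture Notes in Math. {\bf 616}, Springer, 1977, 1--38.
\bibitem{CompDim} {\em The computable dimension of abelian groups.} Preprint, arXiv:2612.34110 (2026).
\end{thebibliography}
\end{document}
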